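# Seriation of noisy data with error bars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric matrix is Robinsonian if its rows and columns can be ordered so that its entries grow towards the diagonal. Suppose that such a matrix $R^*$ is known only up to error bars $L\le R^*\le U$. The bars may have different lengths, and a missing entry is a bar of full length. It is NP-hard to find a Robinsonian matrix inside the bars. We show that in time $O(n^3)$ one can find an ordering and a Robinson matrix whose expected distance from $R^*$ is at most $13\|U-L\|_p$, for every $1\le p\le\infty$. The algorithm solves a linear system over $GF(2)$ and runs Quicksort on the resulting tournament. As a consequence, the distance from any matrix to the Robinsonian matrices is determined, within a factor 13, by a parameter that involves no permutation. The method also solves the consecutive ones, unit interval and interval sandwich problems up to a number of errors linear in the number of undetermined entries.

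## 1. Introduction

In many data sets the similarity of two items reflects their positions on a hidden line. The line may be time, as for archeological deposits, or a chromosome, as in physical mapping. The seriation problem, which goes back to Robinson [21], asks for the order of the items along this line. A symmetric matrix is *Robinson* if its entries never decrease as one moves along a row or column towards the diagonal. It is *Robinsonian* if some simultaneous permutation of rows and columns makes it Robinson. For exact data, such a permutation can be found efficiently [3, 17, 20].

Noise changes the picture. Finding the nearest Robinsonian matrix in the $\ell^\infty$-norm is NP-hard [7], and related $\ell^p$ problems are hard as well [4]. Chepoi and Seston [8] gave a factor 16 approximation for the $\ell^\infty$-norm. This deals with noise of uniform size, but it says nothing once a single entry is missing or grossly wrong. Statistical models of noisy seriation are studied in [10].

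Ghandehari and Janssen [11] turned to the normalized $\ell^1$-norm. They introduced a parameter $\Gamma_1$, the total size of the local violations of the Robinson property. For a *fixed* ordering, they proved that the distance from a matrix with entries in $[0,1]$ to the Robinson matrices lies between $\frac14\Gamma_1$ and $26\,\Gamma_1^{1/3}$. They proposed to choose the ordering by minimizing $\Gamma_1$, and left the algorithmic side of this proposal open.

In this article we find the ordering itself, with a linear error bound, when the data come with error bars. The input is a pair of matrices $L\le U$. This model includes measurements of varying precision, rounded or censored values, and missing entries. Deciding whether the bars contain a Robinsonian matrix is NP-complete, already for binary matrices [12]. Nevertheless, Theorem 2.4 gives a cubic-time algorithm with the following behavior. Either it certifies that the bars contain no Robinsonian matrix, or it returns an ordering and a Robinson matrix $R$ such that
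$$\mathbb E\,\|A-R\|_p\le 13\,\|U-L\|_p$$
for every matrix $A$ inside the bars and every $1\le p\le\infty$. No assumption is made on the hidden matrix, or on the positions and lengths of the bars. To our knowledge, no bound of this kind was known for any finite $p$, even for binary matrices with missing entries.

The idea is to give up transitivity. We replace the unknown ordering by a tournament, so that the Robinson condition becomes a system of linear equations over $GF(2)$. We then show that Quicksort turns *any* solution of this system into a good ordering. This also has a structural consequence. The distance from $A$ to the Robinsonian matrices is, within a factor 13, the norm of the shortest error bars around $A$ for which the system is solvable (Corollary 2.5).

We fall short of a constant-factor approximation for the problem in which nothing is known about the noise. We obtain a partial result in that direction. If the noise only lowers similarities, then no error bars are needed, at the cost of a factor $O((\log n)^{1/(2p)})$ (Theorem 2.7).

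Several ingredients come from earlier work.

- For complete binary matrices, our system is McConnell's incompatibility graph [19], which is bipartite exactly when the consecutive ones property holds. Related certificates for exact data appear in [16] for graphs and in [18] for Robinsonian matrices.
- Quicksort on tournaments, and the charging of its errors to cyclic triangles, are due to Ailon, Charikar and Newman [2].
- Sorting rows and then columns is a standard device in monotonicity testing [5, 9].
- Section 6 uses the algorithm of [1]. A recent preprint on minimum linear arrangement [23] also draws on [1] and [2].

What is new here is that the equations remain sufficient, up to a linear error, when the data are uncertain. Each uncertain entry causes only a constant amount of damage in total, although it takes part in every level of the recursion.

Section 2 contains the definitions and the statements of our results. In Section 3 we analyze the effect of Quicksort on a single row, and apply this to binary matrices. Section 4 treats general matrices and completes the proof of Theorem 2.4. Section 5 deals with interval graphs, and in Section 6 we remove the upper error bars. We close with some open problems.

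## 2. Definitions and main results

Let $V$ be a set of $n$ items. Unless stated otherwise, matrices are real, symmetric and indexed by $V$. Diagonal entries play no role, and sums over matrix entries run over ordered pairs $x\ne y$. We write $\|A\|_p=(n^{-2}\sum|A_{xy}|^p)^{1/p}$, $\|A\|_\infty=\max|A_{xy}|$ and $[s]_+=\max(s,0)$.

**Definition 2.1.** A matrix $R$ is *Robinson* with respect to a linear order $\prec$ on $V$ if $R_{xy}\le R_{xz}$ whenever $z$ lies between $x$ and $y$. It is *Robinsonian* if it is Robinson with respect to some order.

A *tournament* on $V$ chooses one of the arcs $x\to y$ and $y\to x$ for every pair of distinct items. We say that $z$ *splits* $x$ and $y$ if $x\to z\to y$ or $y\to z\to x$. In a linear order, splitting is the same as lying between.

**Definition 2.2.** *Error bars* are a pair of matrices $L\le U$. A tournament *fits* the bars if, for all distinct $x,y,z$,
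$$L_{xy}>U_{xz}\quad\Longrightarrow\quad z\text{ does not split }x\text{ and }y. \tag{2.1}$$
The bars are *consistent* if some tournament fits them.

**Lemma 2.3.** *If $L\le R^*\le U$ for a Robinsonian matrix $R^*$, then the bars are consistent. In time $O(n^3)$ one can find a tournament that fits given bars, or decide that there is none.*

*Proof.* Let $R^*$ be Robinson with respect to $\prec$. If $z$ lies between $x$ and $y$, then $L_{xy}\le R^*_{xy}\le R^*_{xz}\le U_{xz}$. So $\prec$ fits the bars.

Put $t_{xy}=1$ if $x\to y$, and $t_{xy}=0$ otherwise. The fitting tournaments are the solutions over $GF(2)$ of
$$t_{xy}+t_{yx}=1,\qquad\qquad t_{xz}+t_{yz}=0\quad\text{whenever }L_{xy}>U_{xz}.$$
There are $O(n^3)$ equations, each in two unknowns. A graph search finds a solution or a contradictory cycle of equations. ∎

A *loss* is a convex non-decreasing function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. Every loss can be written as
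$$\varphi(s)=\int_{[0,\infty)}[s-g]_+\,d\mu(g) \tag{2.2}$$
for a positive measure $\mu$. We can now state the main result, which is proved at the end of Section 4.

**Theorem 2.4.** *Given consistent error bars $L\le U$, Algorithm 2 computes in time $O(n^3)$ a random order of $V$ and a matrix $R$ that is Robinson with respect to it. For every matrix $A$ with $L\le A\le U$ and every loss $\varphi$,*
$$\mathbb E\sum\varphi\Big(\frac{|A_{xy}-R_{xy}|}{13}\Big)\le\sum\varphi(U_{xy}-L_{xy}).$$
*In particular, $\mathbb E\|A-R\|_p\le13\|U-L\|_p$ for all $1\le p\le\infty$. Every entry of $R$ is an entry of $L$, so $R$ is binary if $L$ is binary.*

The linear dependence on $\|U-L\|_p$ cannot be improved. If $L$ and $U$ are both Robinsonian, then either could be the hidden matrix, and every output is at distance at least $\frac12\|U-L\|_p$ from one of them. Nor can the norm bound be replaced by an entrywise bound $|A_{xy}-R_{xy}|\le C(U_{xy}-L_{xy})$, unless $\mathrm{NP}=\mathrm{RP}$. Such a bound would reproduce all known entries of a partial binary matrix, and so solve the unit interval sandwich problem [12].

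The theorem yields a parameter that measures how far a matrix is from being Robinsonian, without reference to an ordering. Define
$$\Lambda_p(A)=\inf\{\|U-L\|_p:\ L\le A\le U\text{ and the bars }L\le U\text{ are consistent}\}.$$

**Corollary 2.5.** *For every matrix $A$ and every $1\le p\le\infty$,*
$$\Lambda_p(A)\le\min\{\|A-R\|_p: R\text{ is Robinsonian}\}\le13\,\Lambda_p(A).$$

*Proof.* For the first inequality, apply Lemma 2.3 to $L=\min(A,R)$ and $U=\max(A,R)$. The second follows from Theorem 2.4. ∎

We next turn to binary data with undetermined entries. A binary matrix, not necessarily square or symmetric, has the *consecutive ones property* if its columns can be ordered so that the ones in every row are consecutive. A *partial graph* declares each pair of vertices to be an edge, a non-edge, or undetermined. Deciding whether an exact completion exists is NP-complete in each of the three cases below [14, 12, 13].

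**Theorem 2.6.** *There are randomized polynomial-time algorithms with the following guarantees.*

*(a) Suppose that a binary matrix with $k$ undetermined entries has a completion with the consecutive ones property. Then one finds a matrix with this property that contradicts at most $2k$ known entries in expectation.*

*(b) Suppose that a partial graph with $k$ undetermined pairs has a unit interval completion. Then one finds a unit interval graph that contradicts at most $13k$ known pairs in expectation.*

*(c) Suppose that a partial graph with $k$ undetermined pairs has an interval completion. Then one finds an interval graph that contradicts at most $8k$ known pairs in expectation.*

A graph is a unit interval graph exactly when its adjacency matrix is Robinsonian [22]. So part (b) is Theorem 2.4 with $p=1$, where $A=L$ records the known edges and $U$ records the known edges together with the undetermined pairs. Parts (a) and (c) are proved in Sections 3 and 5.

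Our last result requires no knowledge of the location or size of the noise, only of its sign.

**Theorem 2.7.** *Fix $1\le p<\infty$. There is a randomized polynomial-time algorithm which, given $A$, finds with probability at least $\frac12$ a Robinsonian matrix $R$ such that*
$$\|A-R\|_p\le O\big((\log n)^{1/(2p)}\big)\cdot\min\{\|A-R^*\|_p: R^*\text{ is Robinsonian and }R^*\ge A\}.$$

## 3. Orderings for a single row and for binary matrices

All our orderings are produced by the following procedure, started with $Q=V$.

> **Algorithm 1** (Quicksort on a tournament)
>
> **input:** a tournament, and a set $Q$ of its vertices
> **output:** a linear order of $Q$
>
> 1. If $Q=\emptyset$, return the empty list.
> 2. Choose a *pivot* $r\in Q$ uniformly at random.
> 3. Put $Q^-=\{y\in Q:y\to r\}$ and $Q^+=\{y\in Q:r\to y\}$.
> 4. Order $Q^-$ and $Q^+$ recursively, and return the list $Q^-,\,r,\,Q^+$.

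We identify each recursive call with its set $Q$. The following counting principle abstracts the argument of [2].

**Lemma 3.1.** *Suppose that each call $Q$ is assigned two sets $P(Q),C(Q)\subseteq Q$, depending only on earlier pivots, with $|P(Q)|\le c$. Suppose that in every run there is at most one call $Q$ whose pivot lies in $C(Q)$. Charge $|C(Q)|$ whenever the pivot of $Q$ lies in $P(Q)$. Then the expected total charge is at most $c$.*

*Proof.* Given the earlier pivots, the expected charge of the call $Q$ is at most $c\,|C(Q)|/|Q|$. This is $c$ times the probability that its pivot lies in $C(Q)$. Summing over all calls gives at most $c$ times the expected number of such pivots. ∎

We first consider two sets that the tournament puts in a definite order, in the presence of vertices about which nothing is known.

**Lemma 3.2.** *Let $H,Z,B$ be pairwise disjoint subsets of $Q$. Suppose that every $y\in Q\setminus B$ is of at least one of the following kinds:*

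- *high: $y\notin Z$, and $y\to z$ for all $z\in Z$;*
- *low: $y\notin H$, and $h\to y$ for all $h\in H$.*

*When Algorithm 1 orders $Q$, the expected number of vertices of $Z$ that precede some vertex of $H$ is at most $|B|$.*

*Proof.* The vertices of $H$ are not low, so they are high. Thus $h\to z$ for all $h\in H$ and $z\in Z$.

Suppose that $z$ precedes $h$, and consider the last call that contains both. Its pivot $b$ is neither $z$ nor $h$, because $h\to z$. Hence $z\to b\to h$. So $b$ is neither high nor low, and $b\in B$.

Now fix $b\in B$. For a call $Q'$ that contains $b$ and meets $H$, put
$$P(Q')=\{b\},\qquad C(Q')=\{z\in Z\cap Q':z\to b\}.$$
For other calls let both sets be empty. By the previous paragraph, the number to be bounded is at most the sum over $b\in B$ of the charges of Lemma 3.1.

If the pivot of $Q'$ is some $z\in C(Q')$, then $b$ goes to the right of $z$, while all of $H\cap Q'$ goes to the left. No later call contains $b$ and meets $H$. So Lemma 3.1 applies with $c=1$. ∎

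A *row* is a family of intervals $[\ell_y,u_y]$, $y\in V$, whose endpoints may be $+\infty$. A tournament *respects* the row if
$$u_z<\min(\ell_y,\ell_{y'})\quad\Longrightarrow\quad z\text{ does not split }y\text{ and }y'. \tag{3.1}$$
The next lemma is the core of the paper. The slack $g$ is not needed for binary matrices, but it will let us treat all losses at once.

**Lemma 3.3.** *Let the tournament respect a row. Let $\tau\in\mathbb R$ and $g\ge0$, and put*
$$H=\{y:\ell_y\ge\tau+g\},\qquad Z=\{y:u_y<\tau-g\},$$
$$B_1=\{y:\ell_y<\tau,\ u_y\ge\tau+g\},\qquad B_2=\{y:\ell_y<\tau-g,\ u_y\ge\tau\}.$$
*Fix $x\in H$. There is a random set $D\subseteq V\setminus\{x\}$ with $\mathbb E|D|\le|B_1|+|B_2|$ such that, in the order produced by Algorithm 1, no vertex of $Z\setminus D$ lies between two vertices of $H\setminus D$.*

*Proof.* Let $G=\{y:\ell_y\ge\tau\}$, so that $H\subseteq G$. A vertex $y\notin G\cup B_1$ has $u_y<\tau+g$. By (3.1), it splits no two vertices of $H$. Hence $H$ stays within a single call until, for the first time, the pivot of this call lies in $G\cup B_1$. Let $Q$ be that call and $r$ its pivot. Only vertices of $Q$ can lie between two vertices of $H$ in the output.

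Given $Q$, the pivot $r$ is uniformly distributed on $Q\cap(G\cup B_1)$, a set that contains $H$. So $r\in B_1$ with probability at most $|B_1|/|H|$. In that case we put $D=H\setminus\{x\}$. This contributes at most $|B_1|$ to $\mathbb E|D|$.

Suppose now that $r\in G$.

**Claim.** *Lemma 3.2 applies to $Q^+$ with the sets $H\cap Q^+$, $Z\cap Q^+$ and $B_2\cap Q^+$.*

*Proof of Claim.* The three sets are pairwise disjoint. Let $y\in Q^+\setminus B_2$. Then $\ell_y\ge\tau-g$ or $u_y<\tau$.

In the first case $y\notin Z$. Every $z\in Z\cap Q^+$ satisfies $u_z<\min(\ell_y,\ell_r)$ and $r\to z$. By (3.1) we get $y\to z$, so $y$ is high.

In the second case $y\notin H$. Every $h\in H\cap Q^+$ satisfies $u_y<\min(\ell_h,\ell_r)$. Since $r\to y$, (3.1) gives $h\to y$, so $y$ is low. This proves the claim.

After reversing all arcs and the order, the same argument applies to $Q^-$. Let $D$ consist of

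- the vertices of $Z\cap Q^+$ that precede a vertex of $H\cap Q^+$, and
- the vertices of $Z\cap Q^-$ that follow a vertex of $H\cap Q^-$.

Since $r\notin Z$, every vertex of $Z$ that lies between two vertices of $H$ belongs to $D$. Given $Q$ and $r$, Lemma 3.2 bounds the expected size of $D$ by $|B_2\cap Q^+|+|B_2\cap Q^-|\le|B_2|$. Adding the two cases finishes the proof. ∎

*Proof of Theorem 2.6(a).* Let $V$ be the set of columns. Each matrix row defines a row in our sense: a known 1 gives $[1,1]$, a known 0 gives $[0,0]$, and an undetermined entry gives $[0,1]$. The column order of a completion respects all these rows. Conditions (3.1) are equations in two unknowns over $GF(2)$, so we can compute a tournament that respects all rows.

Order the columns by Algorithm 1. In each row, choose the interval of columns, possibly empty, that contradicts the fewest known entries. A row without known ones incurs no error. For any other row, apply Lemma 3.3 with $\tau=1$ and $g=0$. Then $H$ and $Z$ are the known ones and zeros, and $B_1=B_2$ is the set of undetermined entries. The smallest interval containing $H\setminus D$ contradicts only known entries in $D$. Summing over the rows gives the bound $2k$. ∎

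## 4. Robinson approximations of general matrices

Once the order has been chosen, we build the Robinson matrix by sorting. For a sequence $a=(a_1,\dots,a_m)$, let $a^*$ be its non-increasing rearrangement. For $s\le t$, let $\nu_a(s,t)$ be the largest number of disjoint pairs of indices $i<j$ with $a_i<s$ and $a_j\ge t$.

**Lemma 4.1.** *Let $a,b\in\mathbb R^m$.*

*(i) For every loss $\varphi$, we have $\sum_i\varphi(|a_i^*-b_i^*|)\le\sum_i\varphi(|a_i-b_i|)$.*

*(ii) For every $\gamma\ge0$, we have $\sum_i[\,|a_i-a_i^*|-\gamma\,]_+\le2\int_{\mathbb R}\nu_a(s,s+\gamma)\,ds$.*

*Proof.* For $\gamma\ge 0$ and real $\alpha,\beta$, we have $[\,|\alpha-\beta|-\gamma]_+=[\alpha-\beta-\gamma]_++[\beta-\alpha-\gamma]_+$. Moreover,
$$\sum_i[a_i-b_i-\gamma]_+=\int_{\mathbb R}\big|\{i:a_i\ge s+\gamma,\ b_i<s\}\big|\,ds. \tag{4.1}$$

(i) The integrand in (4.1) is at least $\big[\,|\{i:a_i\ge s+\gamma\}|-|\{i:b_i\ge s\}|\,\big]_+$. This bound is unchanged by rearranging $a$ and $b$, and it is attained when both are sorted. Exchanging $a$ and $b$, adding, and using (2.2) gives (i).

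(ii) By (4.1), it suffices to show that each of the sets
$$I=\{i:a_i^*\ge s+\gamma,\ a_i<s\},\qquad J=\{i:a_i\ge s+\gamma,\ a_i^*<s\}$$
has at most $\nu_a(s,s+\gamma)$ elements.

Let $k$ be the number of terms that are at least $s+\gamma$. Then $I\subseteq\{1,\dots,k\}$, and no such term has its index in $I$. So at least $|I|$ indices $j>k$ have $a_j\ge s+\gamma$, and we pair them with $I$.

Similarly, let $k'$ be the number of terms that are at least $s$. Then $J\subseteq\{k'+1,\dots,m\}$, so at least $|J|$ indices $i\le k'$ have $a_i<s$. We pair them with $J$. ∎

Identify an ordered set $V$ with $\{1,\dots,n\}$, and consider arrays $M=(M_{ij})_{i<j}$. Let $S_{\rm r}M$ be obtained by sorting each row $(M_{i,i+1},\dots,M_{in})$ in non-increasing order. Let $S_{\rm c}M$ be obtained by sorting each column $(M_{1j},\dots,M_{j-1,j})$ in non-decreasing order.

> **Algorithm 2** (Robinson approximation from error bars)
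>
> **input:** error bars $L\le U$
> **output:** an order of $V$ and a Robinson matrix $R$
>
> 1. Find a tournament that fits the bars, by Lemma 2.3. If there is none, report that the bars contain no Robinsonian matrix.
> 2. Order $V$ by Algorithm 1.
> 3. In this order, put $R=S_{\rm c}S_{\rm r}L$ above the diagonal, and extend $R$ symmetrically.

Step 1 takes time $O(n^3)$, and the other steps take time $O(n^2\log n)$.

For the analysis, let $L^*$ be the matrix, in general not symmetric, obtained as follows. In each row $x$ of $L$, sort the entries on each side of the diagonal separately, so that they do not increase away from the diagonal. Since $L$ is symmetric, for $i<j$ we have
$$L^*_{ij}=(S_{\rm r}L)_{ij},\qquad L^*_{ji}=(S_{\rm c}L)_{ij}.$$

**Lemma 4.2.** *For every order of $V$, the matrix $R$ in Step 3 is Robinson. For every loss $\varphi$,*
$$\sum\varphi\Big(\frac{|L_{xy}-R_{xy}|}{6}\Big)\le\sum\varphi\Big(\frac{|L_{xy}-L^*_{xy}|}{3}\Big).$$

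*Proof.* Put $M=S_{\rm r}L$. The columns of $R=S_{\rm c}M$ are sorted by construction. For the rows, let $i<j<n$. The entry $R_{i,j+1}$ is the $i$-th smallest of $M_{1,j+1},\dots,M_{j,j+1}$. It is therefore at most the $i$-th smallest of the first $j-1$ of these numbers. Since $M_{h,j+1}\le M_{hj}$ for $h<j$, this is at most $R_{ij}$. So $R$ is Robinson.

Above the diagonal, write $L-R=(L-S_{\rm c}L)+(S_{\rm c}L-S_{\rm c}S_{\rm r}L)$. We use the convexity of $\varphi$, and then apply Lemma 4.1(i) to each column of the second summand. This gives
$$2\sum_{i<j}\varphi\Big(\frac{|L_{ij}-R_{ij}|}{6}\Big)\le\sum_{i<j}\varphi\Big(\frac{|L_{ij}-(S_{\rm c}L)_{ij}|}{3}\Big)+\sum_{i<j}\varphi\Big(\frac{|L_{ij}-(S_{\rm r}L)_{ij}|}{3}\Big),$$
which is the stated inequality. ∎

It remains to bound the error in each row. Put $W=U-L$.

**Lemma 4.3.** *Let the order be produced by Steps 1 and 2 of Algorithm 2. For every $x\in V$ and $g\ge0$,*
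$$\mathbb E\sum_{y\ne x}\big[\,|L_{xy}-L^*_{xy}|-3g\,\big]_+\le6\sum_{y\ne x}[W_{xy}-g]_+.$$

*Proof.* Define a row by $\ell_y=L_{xy}$ and $u_y=U_{xy}$ for $y\ne x$, and $\ell_x=u_x=+\infty$. The tournament respects this row. Indeed, let $u_z<\min(\ell_y,\ell_{y'})$. By (2.1) we have $t_{yz}=t_{xz}=t_{y'z}$, so $z$ does not split $y$ and $y'$.

For $\tau\in\mathbb R$, call $(z,y)$ a *$\tau$-inversion* if $z$ lies between $x$ and $y$ in the output, $\ell_z<\tau-2g$ and $\ell_y\ge\tau+g$. Let $\nu(\tau)$ be the largest number of disjoint $\tau$-inversions. Applying Lemma 4.1(ii) with $\gamma=3g$ on each side of $x$, we get
$$\sum_{y\ne x}\big[\,|L_{xy}-L^*_{xy}|-3g\,\big]_+\le2\int_{\mathbb R}\nu(\tau)\,d\tau. \tag{4.2}$$

Take $H,Z,B_1,B_2$ and $D$ from Lemma 3.3, and put
$$B_3=\{y:\ell_y<\tau-2g,\ u_y\ge\tau-g\}.$$
In a $\tau$-inversion $(z,y)$ we have $y\in H$ and $z\in Z\cup B_3$. Since $x\in H\setminus D$, every $\tau$-inversion meets $D\cup B_3$. Therefore
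$$\mathbb E\,\nu(\tau)\le|B_1|+|B_2|+|B_3|.$$

The item $x$ lies in none of these three sets. An item $y\ne x$ lies in $B_1$, $B_2$ or $B_3$ exactly when $\tau$ belongs to
$$(\ell_y,\ u_y-g],\qquad(\ell_y+g,\ u_y],\qquad(\ell_y+2g,\ u_y+g],$$
respectively. Each of these intervals has length $[W_{xy}-g]_+$. Integrating over $\tau$ and using (4.2) finishes the proof. ∎

*Proof of Theorem 2.4.* Divide the inequality of Lemma 4.3 by 3, sum over $x$, and integrate against the measure $\mu$ of (2.2). Together with Lemma 4.2, this gives
$$\mathbb E\sum\varphi\Big(\frac{|L_{xy}-R_{xy}|}{6}\Big)\le\mathbb E\sum\varphi\Big(\frac{|L_{xy}-L^*_{xy}|}{3}\Big)\le2\sum\varphi(W_{xy}).$$
If $L\le A\le U$, then $|A_{xy}-R_{xy}|\le|L_{xy}-R_{xy}|+W_{xy}$. By convexity and $\varphi(0)=0$,
$$\varphi\Big(\frac{|A_{xy}-R_{xy}|}{13}\Big)\le\frac6{13}\,\varphi\Big(\frac{|L_{xy}-R_{xy}|}{6}\Big)+\frac1{13}\,\varphi(W_{xy}).$$
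Summing and taking expectations proves the inequality for $\varphi$.

For $p<\infty$, take $\varphi(s)=s^p$ and use Jensen's inequality. For $p=\infty$, take $\varphi(s)=[s-\|W\|_\infty]_+$. The right-hand side is then zero, so $\|A-R\|_\infty\le13\|W\|_\infty$ in every run. Finally, Step 3 only permutes the entries of $L$. ∎

## 5. Interval graphs with undetermined pairs

In this section we prove Theorem 2.6(c). The linear system is replaced by an instance of 2-SAT, as in the recognition algorithms of [16].

Let $E$ and $N$ be the sets of known edges and known non-edges. We look for a tournament such that, for all distinct $x,u,v$,
$$xv\in N,\quad uv\in E,\quad x\to v\qquad\Longrightarrow\qquad x\to u. \tag{5.1}$$
If an interval completion exists, then the order of the right endpoints satisfies (5.1). Indeed, the interval of $x$ ends before that of $v$ begins, and hence before that of $u$ ends. So we can compute a tournament satisfying (5.1) in polynomial time.

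Order $V$ by Algorithm 1. For each vertex $v$, join $v$ to a final segment of its list of predecessors, chosen to contradict the fewest known pairs. The result is an interval graph: the interval of $v$ runs from the first position of its segment to the position of $v$.

*Proof of Theorem 2.6(c).* Fix $v$, and partition $V$ into
$$H=\{v\}\cup\{u:uv\in E\},\qquad Z=\{x:xv\in N,\ x\to v\},\qquad Y=\{x:xv\in N,\ v\to x\},$$
and the set $B_v$ of vertices $b$ for which $bv$ is undetermined. By (5.1), $z\to h$ for all $z\in Z$ and $h\in H$.

We shall discard some predecessors of $v$, so that among the remaining ones all known non-neighbors of $v$ precede all known neighbors. The number of discarded vertices then bounds the number of errors at $v$.

Let $Q_0\supset Q_1\supset\cdots$ be the calls containing $v$, with pivots $r_0,r_1,\dots$. The last of these pivots is $v$. Call an index $i$ *left* if $r_i\to v$ or $r_i=v$. The predecessors of $v$, followed by $v$ itself, form the concatenation of the blocks $Q_i^-,r_i$ over the left indices $i$. Let $j$ be the first left index with $r_j\in H$. We discard vertices in three steps.

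*Step 1.* Discard all vertices of $H$ in the blocks with $i<j$. For these blocks $r_i\in Z\cup B_v$, and if $r_i\in Z$ then the block contains no vertex of $H$.

For $b\in B_v$ with $b\to v$, apply Lemma 3.1 to the calls $Q_i$ with $i\le j$ that contain $b$, using
$$P(Q_i)=\{b\},\qquad C(Q_i)=\{u\in H\cap Q_i:u\to b\}.$$
Suppose that the pivot is some $u\in C(Q_i)$. Either $u\to v$, and then $i=j$, or $v\to u\to b$, and then $b$ is separated from $v$. So this happens at most once. Hence Step 1 discards at most $|B_v|$ vertices in expectation.

*Step 2.* Discard the set $Y_v$ of all vertices of $Y$ in the blocks with $i\ge j$. Every vertex of $Z\cap Q_j$ goes to $Q_j^-$. So after this step no known non-neighbor remains between $r_j$ and $v$.

*Step 3.* Discard the vertices of $H\cap Q_j^-$ that precede a vertex of $Z\cap Q_j^-$. Apply Lemma 3.2 to $Q_j^-$, with the roles of $H$ and $Z$ exchanged and with exceptional set $(B_v\cup Y_v)\cap Q_j^-$. It shows that this step discards at most $|B_v|+\mathbb E|Y_v|$ vertices in expectation.

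The remaining predecessors are now arranged as required. Since $\sum_v|B_v|=2k$, the expected total number of errors is at most $4k+2\sum_v\mathbb E|Y_v|$. The following claim completes the proof.

**Claim.** $\sum_v\mathbb E|Y_v|\le2k$.

*Proof of Claim.* Let $x\in Y_v$ lie in the block with pivot $r=r_i$, where $i\ge j$. Then $v\to x\to r\to v$ is a cyclic triangle, and $r\in H\cup B_v$.

We show that $rv$ or $rx$ is undetermined. If $rv$ is not, then $rv\in E$. If also $rx\in E$, then (5.1), applied to the non-edge $vx$, gives $v\to r$. If instead $rx\in N$, then (5.1), applied to the non-edge $xr$, gives $x\to v$. Both conclusions are false, so $rx$ is undetermined.

Thus every pair $(v,x)$ with $x\in Y_v$ comes from a cyclic triangle inside a call, whose pivot is an endpoint of an undetermined side of the triangle. The pivot and the triangle determine $(v,x)$.

Fix an undetermined pair $\{a,b\}$. For each call $Q$ containing both vertices, let $P(Q)=\{a,b\}$, and let $C(Q)$ be the set of vertices of $Q$ that form a cyclic triangle with $a$ and $b$. A pivot in $C(Q)$ separates $a$ from $b$, which can happen only once. Lemma 3.1 with $c=2$, summed over the $k$ undetermined pairs, proves the claim. ∎

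## 6. Removing the upper error bars

Suppose that we only know that the hidden matrix dominates the data $A$. We take $L=A$ and compute suitable upper bars. We use the theorem of Agarwal, Charikar, Makarychev and Makarychev [1] on Min 2CNF Deletion. Given weighted clauses with at most two literals on $m$ Boolean variables, a randomized polynomial-time algorithm finds an assignment whose violated weight is at most $O(\sqrt{\log m})$ times the minimum.

*Proof of Theorem 2.7.* For a tournament $T$ and distinct $x,z$, let $M_{xz}$ be the largest of $A_{xz}$ and the entries $A_{xy}$ for which $z$ splits $x$ and $y$. Put
$$c(T)=\sum(M_{xz}-A_{xz})^p,\qquad U_{xz}=\max(M_{xz},M_{zx}).$$
Then $T$ fits the bars $A\le U$, and $\sum(U_{xz}-A_{xz})^p\le2c(T)$.

Let $R^*\ge A$ be Robinson with respect to $\prec$. For the tournament $\prec$ we have $M_{xz}\le R^*_{xz}$, as in the proof of Lemma 2.3. Hence
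$$\min_Tc(T)\le\sum(R^*_{xz}-A_{xz})^p.$$

We now express $c(T)$ by clauses. Regard $t_{yx}$ as the negation of $t_{xy}$. Fix $x\ne z$, and let $A_{xz}=\alpha_0<\alpha_1<\dots<\alpha_q$ be the values in row $x$ that are at least $A_{xz}$. For $1\le i\le q$, put $S_i=\{x\}\cup\{y\ne x:A_{xy}\ge\alpha_i\}$. Introduce two new variables $f,f'$ and the clauses
$$\neg t_{yz}\vee f\quad(y\in S_i),\qquad t_{yz}\vee f'\quad(y\in S_i),\qquad\neg f\vee\neg f',$$
each of weight $(\alpha_i-\alpha_0)^p-(\alpha_{i-1}-\alpha_0)^p$.

If the values $t_{yz}$ with $y\in S_i$ agree, then all these clauses can be satisfied. Otherwise at least one of them fails, and exactly one fails when $f$ and $f'$ are true. The second case occurs precisely when $M_{xz}\ge\alpha_i$. So, for a given $T$, the least violated weight over all $x$, $z$ and $i$ is $c(T)$.

There are $O(n^3)$ variables. By [1], with probability at least $\frac9{10}$ we find a tournament with $c(T)\le O(\sqrt{\log n})\min_{T'} c(T')$. Apply Algorithm 2 to the corresponding bars $A\le U$. By Theorem 2.4 and Markov's inequality, $\|A-R\|_p\le52\|U-A\|_p$ with probability at least $\frac34$. Combining these bounds proves the theorem. ∎

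## 7. Conclusions and further work

We have shown that seriation with error bars can be solved in cubic time, with an error at most 13 times the norm of the bars, in every $\ell^p$-norm. The ordering comes from a linear system and one run of Quicksort. In this sense, the transitivity of the ordering accounts for only a constant factor in the difficulty of noisy seriation.

The main open problem is a constant-factor approximation when the noise is completely unknown. For ultrametrics such an algorithm exists [6]. By Corollary 2.5, for Robinsonian matrices it is equivalent to finding consistent bars around $A$ whose norm is within a constant factor of $\Lambda_p(A)$. Raising an upper bar only affects equations with one particular splitting vertex, and this is why Section 6 leads to 2-clauses. Lowering a lower bar removes equations for many splitting vertices at once, and we do not know how to optimize over this operation.

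It would also be interesting to determine the best constants in Theorems 2.4 and 2.6, and to extend the method to circular seriation and to other sandwich problems [15].
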